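\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\HDet}{HDet}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{The hyperdeterminant of spin chains\\ of arbitrary length and spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cayley hyperdeterminant is a polynomial in the amplitudes of a pure state that quantifies its multipartite entanglement. Its degree grows factorially with the number $n$ of sites, and earlier work on spin chains dealt with $n\le4$. Here we treat all $n$. We first evaluate the hyperdeterminant in closed form, for any number of parties and any local dimensions, on states whose amplitudes are the moments of a Gamma or a Gaussian distribution. We then turn to eigenstates. For the ground state of the transverse Ising ring it is nonzero at every positive field if $n=5$. It vanishes identically if $n\ge6$, as it does for every free-fermion state. It also vanishes on XXZ and Haldane-Shastry states of definite magnetization. A transverse field restores it: for every length and every spin, the ground state of the XXZ chain with ferromagnetic planar exchange has nonzero hyperdeterminant outside an algebraic curve of couplings, and we obtain its exact leading behaviour at the isotropic point. Finally, it is nonzero on every eigenstate of almost every nearest-neighbour chain.
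\end{abstract}

\section{Introduction}

Much of what is known about entanglement in many-body systems comes from cutting the system in two \cite{Amico}. In spin chains, the entropy of a block signals quantum phase transitions and identifies their universality class \cite{VLRK}. Correlations shared by all the spins at once call for other quantities. The first example is the tangle of three qubits \cite{CKW}. It is a case of Cayley's hyperdeterminant, which exists for any number of parties \cite{GKZ} and was brought into entanglement theory by Miyake \cite{Miyake}.

Cervera-Lierta, Gasull, Latorre and Sierra \cite{CGLS} computed the hyperdeterminant for eigenstates of chains of four spins $\frac12$. For the Ising ground state they found a peak close to the critical field. For the XXZ and Haldane-Shastry ground states they found zero. They regarded longer chains and higher spins as out of reach. The difficulty is the size of the polynomial, whose degree is $24$ for four qubits, $128$ for five and $880$ for six.

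Later work that we know of has not removed this restriction. Kam and Chen \cite{KC} used the three-qutrit hyperdeterminant in a spin-1 chain. Jansma \cite{Jansma} showed that it vanishes on W and GHZ states of four or more qubits. On the mathematical side, the closest result is Oeding's factorization of the hyperdeterminant of a symmetric tensor into equations of dual Chow varieties \cite{Oeding}, which does not give the values of the factors. Luque and Thibon \cite{LT} evaluated hyperdeterminants of moment tensors by means of Selberg's integral, but their results concern Cayley's first hyperdeterminant, a different polynomial of low degree. The fermionic hyperdeterminant of Holweck and Oeding \cite{HO} is also a different invariant from ours.

The aim of this paper is to determine whether the hyperdeterminant of spin chain eigenstates survives at arbitrary length, and to compute it in a regime where it does. The polynomial is never expanded. Vanishing is proved by finding a singular point of the wave function, and non-vanishing rests on an exact product formula. We find that the three models of \cite{CGLS} are exceptional: all of them give zero for $n\ge6$, whereas a generic chain never does.

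Section \ref{sec:hdet} recalls the definition and states the product formula (Theorem \ref{thm:formula}). Section \ref{sec:ising} treats the Ising model (Theorems \ref{thm:free} and \ref{thm:five}). Section \ref{sec:xxz} treats the XXZ model of arbitrary spin and generic chains (Theorems \ref{thm:xxz} and \ref{thm:generic}), and section \ref{sec:hs} the Haldane-Shastry model. The longer proofs are in the appendices.

\section{The hyperdeterminant}\label{sec:hdet}

\subsection{Definition and basic properties}

Let site $i=1,\dots,n$ have dimension $d_i+1$. We call $d=(d_1,\dots,d_n)$ the format and put $D=\sum_i d_i$. A state has amplitudes $t_k$, where $k=(k_1,\dots,k_n)$ and $0\le k_i\le d_i$. We write $|k|=\sum_i k_i$. To the state we attach the multilinear form
\begin{equation}
f(p)=\sum_k t_k\,p_{1,k_1}\cdots p_{n,k_n},
\end{equation}
and we abbreviate $\partial_{i,r}=\partial/\partial p_{i,r}$. A \emph{singular point} is a list of nonzero vectors $p_1,\dots,p_n$ at which all the $\partial_{i,r}f$ vanish.

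Suppose that $d_j\le\sum_{i\ne j}d_i$ for all $j$, as is the case for $n\ge2$ equal spins. Then $\HDet_d(t)$ is the irreducible integer polynomial, unique up to sign, that vanishes exactly when there is a singular point \cite[Ch.~14]{GKZ}. For the other formats one sets $\HDet_d=1$. Sites with $d_i=0$ are ignored, and $\HDet_0(t)=t_0$. For four qubits $\HDet$ is the polynomial $S^3-27T^2$ of \cite{CGLS}.

Let $e_m$ be the elementary symmetric polynomials in variables $z_1,\dots,z_n$, and define
\begin{equation}
V(y)=1-\sum_{m\ge2}(y+y^2+\dots+y^{m-1})\,e_m .
\end{equation}
The degree $N=N(d)$ of the hyperdeterminant is given by $\sum_d N(d)z^d=V(1)^{-2}$. Under local linear maps one has
\begin{equation}\label{eq:cov}
\HDet\big((g_1\otimes\dots\otimes g_n)t\big)=\prod_i(\det g_i)^{N/(d_i+1)}\,\HDet(t).
\end{equation}
Both facts are in \cite[Ch.~14]{GKZ}. Thus $|\HDet|$ does not depend on the choice of orthonormal local bases, and
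\begin{equation}\label{eq:scale}
\HDet\big(\tau^{|k|}t_k\big)=\tau^{ND/2}\,\HDet(t).
\end{equation}

For a density matrix we follow \cite{CGLS} and take the minimum of the average of $|\HDet|$ over pure-state decompositions. The thermal hyperdeterminant therefore vanishes at all temperatures if the Hamiltonian has an orthonormal eigenbasis on which $\HDet=0$.

\subsection{Two exactly solvable families}

Let $\mu_r$ be the moments of a standard Gaussian variable: $\mu_{2m}=(2m-1)!!$, with $\mu_0=1$, and the odd moments are zero. Define numbers $a_r(d)$ and $b_r(d)$ by
\begin{equation}\label{eq:ab}
\sum_{d,r}a_r(d)\,y^rz^d=\frac1{V(1)V(y)},\qquad
\sum_{d,r}b_r(d)\,y^rz^d=-\frac{\log V(y)}{V(1)^2}.
\end{equation}
They are nonnegative, and for each $d$ only finitely many are nonzero.

\begin{theorem}\label{thm:formula}
Put $c(d)=\prod_{r\ge1}r^{\,r\,b_r(d)}$. For every format $d$ and every $\alpha>0$,
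\begin{align}
\big|\HDet_d\big(\Gamma(\alpha+|k|)\big)\big|&=c(d)\prod_{r\ge0}\Gamma(\alpha+r)^{a_r(d)},\label{eq:gamma}\\
\big|\HDet_d\big(\mu_{|k|}\big)\big|&=c(d).\label{eq:gauss}
\end{align}
\end{theorem}

The proof is in Appendix \ref{app:formula}. Its model is the classical computation of the discriminants of the Laguerre and Hermite polynomials by recursions between resultants \cite[\S6.71]{Szego}. For $n=2$ the theorem reduces to the known Hankel determinants of these two weights. Table \ref{tab} lists the first cases.

\begin{table}[h]
\centering
\begin{tabular}{lrll}
\hline
System & $N$ & $a_0,a_1,a_2,\dots$ & $c(d)$\\
\hline
2 qubits & 2 & $1,1$ & $1$\\
3 qubits & 4 & $2,1,1$ & $2^2$\\
4 qubits & 24 & $9,7,7,1$ & $2^{8}\,3^{3}$\\
5 qubits & 128 & $44,31,31,21,1$ & $2^{70}\,3^{33}$\\
6 qubits & 880 & $265,191,196,176,51,1$ & $2^{660}\,3^{288}\,5^{5}$\\
3 qutrits & 36 & $10,8,9,8,1$ & $2^{25}\,3^{9}$\\
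\hline
\end{tabular}
\caption{Degree, exponents and constant in Theorem \ref{thm:formula}.}\label{tab}
\end{table}

The four-qubit row can be checked by hand with Schl\"afli's method, as described in \cite{CGLS}. The Gaussian tensor gives the quartic $12x^4-12x^2+4$. Hence $S=60$, $T=-88$ and $S^3-27T^2=6912=2^83^3$. For $\alpha=1$, equation \eqref{eq:cov} allows us to replace the moments $r!$ by the central moments $1,0,1,2,9$. The quartic is then $24x^4-80x^3+48x^2+48x+8$. Hence $S=1344$, $T=-9472$ and $S^3-27T^2=6912\cdot(2!)^7\cdot3!$, as predicted.

\section{The transverse Ising model}\label{sec:ising}

Consider the ring
\begin{equation}\label{eq:ising}
H_{\rm Ising}=-\sum_{i=1}^n\sigma^x_i\sigma^x_{i+1}-\lambda\sum_{i=1}^n\sigma^z_i .
\end{equation}
In each parity sector the Jordan-Wigner transformation makes it quadratic in fermions, so it has an orthonormal eigenbasis of fermionic Gaussian states \cite{LSM}. The same holds for XY chains in a transverse field, open or periodic, with arbitrary site-dependent couplings.

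Label the $\sigma^z$ basis by the set $I$ of down spins. For an antisymmetric $n\times n$ matrix $A$ with principal submatrices $A_I$, put
\begin{equation}
|A\rangle=\sum_{|I|\ \rm even}\Pf(A_I)\,|I\rangle .
\end{equation}
Every even Gaussian state is a limit of multiples of such states, and the odd ones are obtained by applying $\sigma_1^x$; see for instance \cite{Bravyi}.

\subsection{Six or more spins}

\begin{theorem}\label{thm:free}
For $n\ge6$ the hyperdeterminant vanishes on every fermionic Gaussian state. In particular, it vanishes on the ground state of \eqref{eq:ising} for all $\lambda>0$, on every nondegenerate eigenstate, and on every thermal state.
\end{theorem}

\begin{proof}
Since $\HDet|A\rangle$ is a polynomial in $A$, it suffices to find a singular point for all $A$ in some nonempty open set. Take $p_i=(1,x_i)$ and let $B(x)_{ij}=x_ix_j\sgn(j-i)$. Then $\Pf(B_I)=\prod_{i\in I}x_i$ for even $|I|$. The overlap formula for Gaussian states \cite{Onishi} gives
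\begin{equation}
f(x)^2=\Big(\sum_{|I|\ \rm even}\Pf(A_I)\Pf(B_I)\Big)^2=\det\big(1-AB(x)\big).
\end{equation}
At a point where $1-AB(x)$ has corank at least $3$, the determinant vanishes to order at least $3$. There $f$ and its gradient vanish, so the point is singular.

Set $x_7=\dots=x_n=0$. Then $1-AB$ is block triangular, and its corank equals that of $1-A'B'$, where primes denote the upper left $6\times6$ blocks. This corank is at least $4$ if $A'$ is invertible and $A'^{-1}-B'$ has rank at most $2$. Identify antisymmetric matrices with elements of $\Lambda^2\mathbb C^6$. It is now enough to show that the image of
\begin{equation}\label{eq:map}
(x,\xi,\zeta)\longmapsto B'(x)+\xi\wedge\zeta,\qquad x,\xi,\zeta\in\mathbb C^6,
\end{equation}
contains an open set. We do so by finding a point where the differential is onto.

Let $\epsilon_j$ be the standard basis and put $m_i=\sum_{j>i}\epsilon_j-\sum_{j\le i}\epsilon_j$. The vectors $m_1,\dots,m_6$ form a basis, and $m_0=-m_6$. At $x=(1,\dots,1)$,
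\[
\frac{\partial B'}{\partial x_i}=\epsilon_i\wedge\sum_j\sgn(j-i)\,\epsilon_j=\tfrac12\,m_{i-1}\wedge m_i .
\]
Choose $\xi=m_5-m_1-m_2$ and $\zeta=m_6-m_3-m_4$. The derivatives of \eqref{eq:map} in $\xi$ and $\zeta$ span the kernel of the projection onto $\Lambda^2(\mathbb C^6/\langle\xi,\zeta\rangle)$. Write $[ij]$ for the class of $m_i\wedge m_j$, with $i,j\le4$. Up to nonzero factors, the six derivatives in $x$ project to
\[
[12],\quad[23],\quad[34],\quad[14]+[24],\quad[13]+[14]+[23]+[24],\quad[13]+[14].
\]
These span the six-dimensional quotient, so the differential is onto.
\end{proof}

\subsection{Five spins}

The bound $n\ge6$ cannot be lowered, even for the Ising ground state.

\begin{theorem}\label{thm:five}
For $n=5$ the ground state of \eqref{eq:ising} has nonzero hyperdeterminant for every $\lambda>0$.
\end{theorem}

The proof, in Appendix \ref{app:five}, writes this state as a matrix product state of bond dimension two and excludes singular points directly. Theorems \ref{thm:free} and \ref{thm:five} show that the peak found in \cite{CGLS} belongs to very short chains. It cannot be followed to the thermodynamic limit, because from six sites on the function itself is zero.

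\section{The Heisenberg XXZ model}\label{sec:xxz}

Now take $n\ge2$ spins of any size $s\ge\frac12$, so that $d=(2s,\dots,2s)$ and $D=2sn$. Let
\begin{equation}\label{eq:xxz}
H(\Delta,g)=-\sum_{i<j}J_{ij}\big(S^x_iS^x_j+S^y_iS^y_j+\Delta S^z_iS^z_j\big)-g\sum_iS^x_i .
\end{equation}
We assume only that $J_{ij}\ge0$ and that the nonzero couplings form a connected graph. For $s=\frac12$ on a uniform ring, this family connects two of the models of \cite{CGLS}. The limit $\Delta\to\infty$ at fixed $g/\Delta$ is the Ising model. For $g=0$ and even $n$, a rotation of alternate spins gives their XXZ chain, with the opposite sign of $\Delta$.

\subsection{Zero field}

\begin{proposition}\label{prop:u1}
For $n\ge3$ and any spin, the hyperdeterminant vanishes on every state of definite total $S^z$. It therefore vanishes on an eigenbasis and on all thermal states of $\pm H(\Delta,0)$.
\end{proposition}

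\begin{proof}
Put $k_i=s-S_i^z$. The state is supported on one value of $|k|$. After reversing all the spins if necessary, this value is at least $ns>2s$. At the point $p_i=(1,0,\dots,0)$, each $\partial_{i,r}f$ is an amplitude with $|k|=r\le2s$, and so is zero.
\end{proof}

This elementary observation accounts for the zeros found in \cite{CGLS} at $n=4$. As noted there, superpositions inside a degenerate level may behave differently.

\subsection{Ground state in a transverse field}

For $g>0$, the matrix of \eqref{eq:xxz} in the $S^z$ basis is irreducible and has nonpositive off-diagonal entries. By the Perron-Frobenius theorem it has a unique normalized positive ground state $\Psi(\Delta,g)$. Put
\begin{equation}
\kappa=\frac{s^2}{D(D-1)}\sum_{i<j}J_{ij},\qquad \beta=\prod_{r=0}^{2s}\binom{2s}{r}.
\end{equation}

\begin{theorem}\label{thm:xxz}
For every $n\ge2$ and every spin $s$, $\HDet\Psi(\Delta,g)\ne0$ at all points of the half-plane $g>0$ outside an algebraic curve. For all but finitely many $g>0$, it vanishes at $\Delta=1$ to order exactly $ND/4$. Moreover,
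\begin{equation}\label{eq:limit}
\lim_{g\to0^+}\ \lim_{\Delta\to1}\ \left|\frac{g}{\kappa(\Delta-1)}\right|^{ND/4}\big|\HDet\Psi(\Delta,g)\big|=c(d)\,\beta^{\,nN/(4s+2)} .
\end{equation}
\end{theorem}

The idea is that a weakly perturbed ferromagnet stays in its multiplet of maximal spin. This mechanism is familiar from spin squeezing \cite{Rey}. We show that it produces the Gaussian tensor of Theorem \ref{thm:formula}.

\begin{proof}
We now quantize along $x$ and put $k_i=s-S^x_i$. Let $L_i$ be the corresponding lowering operators, with phases such that $S_i^z=(L_i+L_i^\dagger)/2$. Let $\Omega$ be the state with $k=0$. With $\eta=\Delta-1$ we have, up to a constant,
\[
H=K+g|k|-\eta\,U,\qquad K=\sum_{i<j}J_{ij}(s^2-\mathbf S_i\cdot\mathbf S_j),\qquad U=\sum_{i<j}J_{ij}S_i^zS_j^z .
\]
The operator $K$ is nonnegative and commutes with $|k|$. Since the graph is connected, its kernel is the multiplet of total spin $ns$. Let $\mathcal P$ be the projector onto this kernel.

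\emph{The limit $\Delta\to1$.} Fix $g>0$. At $\eta=0$ the ground state $\Omega$ is nondegenerate, so the ground state is analytic near $\eta=0$ \cite{Kato}. Normalize it by $\langle\Omega|\Psi\rangle=1$; this changes its norm by a factor that tends to $1$. The operator $U$ changes $|k|$ by $0$ or $\pm2$, and its raising part is $U_+=\frac14\sum_{i<j}J_{ij}L_iL_j$. The term of order $\eta^m$ in $\Psi$ therefore lies in the sectors $|k|=0,2,\dots,2m$. Hence the component of $\Psi$ with $|k|=2m$ is $\eta^m(\phi_m+O(\eta))$, and the eigenvalue equation gives
\begin{equation}\label{eq:rec}
\phi_0=\Omega,\qquad\phi_m=(K+2mg)^{-1}U_+\,\phi_{m-1}.
\end{equation}
By \eqref{eq:scale} with $\tau^2=\eta$,
\begin{equation}\label{eq:eta}
\HDet\Psi=\eta^{ND/4}\big(F(g)+O(\eta)\big),\qquad F(g)=\HDet\Big(\sum_m\phi_m\Big).
\end{equation}
The function $F$ is rational in $g$.

\emph{The limit $g\to0$.} Here $g(K+2mg)^{-1}\to\mathcal P/(2m)$. Represent each spin by $2s$ symmetrized qubits with lowering operators $l_a$. Then $\mathcal P$ projects onto the totally symmetric states of $D$ qubits. With $L=\sum_iL_i$ we have $L^2=\sum_{a\ne b}l_al_b$, so symmetry gives $\mathcal Pl_al_b\mathcal P=L^2\mathcal P/(D(D-1))$ for $a\ne b$. It follows that $\mathcal PU_+\mathcal P=\kappa L^2\mathcal P$. Now \eqref{eq:rec} yields
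\begin{equation}
g^m\phi_m\ \longrightarrow\ \frac{\kappa^m}{2^mm!}L^{2m}\Omega
=\kappa^m\mu_{2m}\sum_{|k|=2m}\ \prod_i\binom{2s}{k_i}^{1/2}|k\rangle .
\end{equation}
The sum over $m$ of these limits is the Gaussian tensor $\mu_{|k|}$, acted on by local diagonal matrices. By \eqref{eq:cov}, \eqref{eq:scale} and \eqref{eq:gauss},
\[
g^{ND/4}|F(g)|\ \longrightarrow\ \kappa^{ND/4}\,\beta^{\,nN/(4s+2)}\,c(d).
\]
This proves \eqref{eq:limit}. It also shows that $F$ is not identically zero, so $F$ has finitely many zeros.

\emph{The whole half-plane.} The lowest eigenvalue is simple for all $g>0$, so $\HDet\Psi$ is real analytic on this connected set. It is not identically zero, so its zero set has empty interior. That set is semialgebraic by the Tarski-Seidenberg theorem, and it therefore lies on an algebraic curve.
\end{proof}

For spin $\frac12$ on a ring with unit couplings, $\kappa=1/(4n-4)$ and $\beta=1$. In the regime \eqref{eq:limit}, the ring of six spins has
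\[
|\HDet\Psi|\simeq2^{660}\,3^{288}\,5^5\left|\frac{\Delta-1}{20\,g}\right|^{1320}.
\]

\subsection{Excited states and generic chains}

If the fields vary from site to site, the non-vanishing extends from the ground state to the entire spectrum. Let $M_i$ be a real symmetric matrix in the $S^z$ basis, acting on site $i$. For spin $\frac12$ this is a field in the $xz$ plane plus a constant.

\begin{theorem}\label{thm:generic}
Fix $n\ge2$ and $s$.
\begin{enumerate}
\item[(i)] For all but finitely many $\Delta$, and for almost all $M_1,\dots,M_n$, the Hamiltonian $H(\Delta,0)+\sum_iM_i$ has simple spectrum and all its eigenstates have nonzero hyperdeterminant.
\item[(ii)] The same conclusion holds for almost every Hamiltonian $\sum_ih_{i,i+1}$ with independent Hermitian two-site terms, on an open or a closed chain.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:generic}. Since $H$ and $-H$ have the same eigenstates, part (i) also covers antiferromagnetic chains.

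\section{The Haldane-Shastry model}\label{sec:hs}

The Haldane-Shastry Hamiltonian \cite{HS} is a positive multiple of $-H(1,0)$, with $s=\frac12$ and $J_{ij}=\sin^{-2}(\pi(i-j)/n)$. By Proposition \ref{prop:u1}, its hyperdeterminant vanishes on an eigenbasis and at all temperatures, for every $n\ge3$. The generalized wave functions of \cite{CS}, and their dimerized versions in \cite{CGLS}, have zero magnetization. Their hyperdeterminant thus vanishes for all even $n\ge4$, whatever the exponent and the dimerization.

These zeros are caused by the symmetry and not by the form of the couplings. Theorem \ref{thm:generic}(i) applies to the same $J_{ij}$. With a generic anisotropy and generic local fields, every eigenstate has nonzero hyperdeterminant.

\section{Conclusions}

We have extended the analysis of \cite{CGLS} from four qubits to chains of any length, and for the XXZ family to any spin. The hyperdeterminant is zero at definite magnetization for $n\ge3$, and for free fermions for $n\ge6$. The second threshold is sharp. On the other hand, it is nonzero for almost all ground states of the XXZ family in a transverse field, and for all eigenstates of a generic chain. Near the isotropic ferromagnet its leading term is known exactly, through a product formula valid in every format.

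These results change the physical reading of the invariant. In long Ising chains it does not see the phase transition. A nonzero value certifies instead that no invertible local operations can turn the state into a free-fermion state or a state of definite magnetization.

Several questions remain open. We have not determined the exceptional curve in Theorem \ref{thm:xxz}, nor the behaviour as $n\to\infty$ at fixed couplings. Our arguments do not cover the Ising chain in a tilted field. Nor do they provide analogues of the invariants $S$ and $T$, which for four spins remain informative when the hyperdeterminant vanishes.

\appendix

\section{Proof of the product formula}\label{app:formula}

\subsection{Resultants}

We use the resultant of $D+1$ multihomogeneous forms on $\prod_i\mathbb P^{d_i}$. It is normalized as the sparse resultant of D'Andrea and Sombra \cite{DS}, with supports consisting of all monomials of the given multidegrees. It is an integer polynomial, defined and symmetric in the forms up to sign. If $d_i=0$ we set $p_{i,0}=1$. The degree, product and Poisson formulas of \cite{DS} give the following standard properties.
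\begin{enumerate}
\item[(R1)] $\Res(G_0,\dots,G_D)$ is homogeneous in $G_0$. Its degree is the multihomogeneous B\'ezout number of $G_1,\dots,G_D$.
\item[(R2)] $\Res(GG',G_1,\dots,G_D)=\pm\Res(G,G_1,\dots,G_D)\Res(G',G_1,\dots,G_D)$.
\item[(R3)] If $d_i\ge1$, then $\Res(p_{i,r},G_1,\dots,G_D)$ is, up to sign, the resultant of the restrictions of $G_1,\dots,G_D$ to $p_{i,r}=0$.
\item[(R4)] The resultant is unchanged if we add to $G_0$ multiples of $G_1,\dots,G_D$ of the same multidegree as $G_0$.
\end{enumerate}
We also use the factorization of the principal determinant \cite[Ch.~10, Theorem 1.2]{GKZ}. The Segre variety is smooth, so all multiplicities are one and the theorem reads
\begin{equation}\label{eq:principal}
\Res\big(f,(p_{i,r}\partial_{i,r}f)_{r\ge1}\big)=\pm\prod_{\mathcal F}\HDet(t|_{\mathcal F}).
\end{equation}
The product runs over all boxes $\mathcal F=\mathcal F_1\times\dots\times\mathcal F_n$ with $\emptyset\ne\mathcal F_i\subseteq\{0,\dots,d_i\}$. Lists such as $(\,\cdot\,)_{r\ge1}$ run over all sites $i$.

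Below, $I$ ranges over the sets of sites with $d_i\ge1$, and $1_I$ is the indicator vector of $I$. Let $t^I$ be the subtensor defined by $k_i\ge1$ for $i\in I$, with these indices shifted down by one. Let $t_I$ be the subtensor defined by $k_i\le d_i-1$ for $i\in I$. Both have format $d-1_I$. Put
\begin{gather*}
R(t)=\Res\big(f,(\partial_{i,r}f)_{r\ge1}\big),\qquad
\bar R(t)=\Res\big(f,(\partial_{i,r}f)_{r\le d_i-1}\big),\\
Q_j(t)=\Res\big(\partial_{j,0}f,(\partial_{i,r}f)_{r\ge1}\big).
\end{gather*}

\begin{lemma}\label{lem:res}
Up to sign,
\[
R(t)=\prod_I\HDet(t^I),\qquad\bar R(t)=\prod_I\HDet(t_I),\qquad Q_j(t)=\prod_{I\not\ni j}\HDet(t^I).
\]
\end{lemma}

\begin{proof}
Expand the left side of \eqref{eq:principal} by (R2) and (R3). The result is $\pm\prod_{\mathcal F\ni0}R(t|_{\mathcal F})$, where the product is over boxes that contain the index $(0,\dots,0)$. Every box arises in exactly one way from such a box, by deleting $0$ from the factors in some set $I$. So the right side of \eqref{eq:principal} is $\pm\prod_{\mathcal F\ni0}\prod_I\HDet((t|_{\mathcal F})^I)$. By induction on $D$, the factors from proper boxes $\mathcal F$ cancel, and the first identity remains. The second follows by reversing all indices.

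If $d_j=0$, then $Q_j=R$. Otherwise, Euler's identity $f=\sum_rp_{j,r}\partial_{j,r}f$ and (R4) let us replace $f$ by $p_{j,0}\partial_{j,0}f$ in $R$. Then (R2) and (R3) give $R(t)=\pm Q_j(t^{\{j\}})\,Q_j(t)$. The third identity follows by induction on $d_j$.
\end{proof}

By (R1), the degree of $R$ in its first argument is the coefficient $\delta(d)$ of $w^d$ in $\prod_i(\sum_{j\ne i}w_j)^{d_i}$. MacMahon's master theorem gives
\begin{equation}\label{eq:macmahon}
\sum_d\delta(d)z^d=1/V(1).
\end{equation}
The same count appears for block derangements and Nash equilibria \cite{Vidunas}.

\subsection{Two recursions}

Let $f_\alpha$ be the form of the tensor $t(\alpha)_k=\Gamma(\alpha+|k|)$, and put $h_d(\alpha)=|\HDet_d\,t(\alpha)|$. The subtensors $t(\alpha)^I$ and $t(\alpha)_I$ are the tensors $t(\alpha+|I|)$ and $t(\alpha)$ of format $d-1_I$. Comparing coefficients gives
\begin{equation}\label{eq:contig}
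\partial_{i,r}f_\alpha=\partial_{i,r-1}f_{\alpha+1}\quad(r\ge1),\qquad
f_{\alpha+1}=\alpha f_\alpha+\sum_i\sum_{r\ge1}r\,p_{i,r}\,\partial_{i,r}f_\alpha .
\end{equation}
By (R4) and (R1), $\bar R(t(\alpha+1))=\pm\alpha^{\delta(d)}R(t(\alpha))$. Lemma \ref{lem:res} turns this into
\begin{equation}\label{eq:rec1}
\prod_Ih_{d-1_I}(\alpha+1)=\alpha^{\delta(d)}\prod_Ih_{d-1_I}(\alpha+|I|).
\end{equation}

The second recursion comes from $\alpha\to0$. Since $\alpha\Gamma(\alpha)\to1$, equations \eqref{eq:contig} become
\[
f_1=\prod_jp_{j,0}+\sum_i\sum_{r\ge1}r\,p_{i,r}\,\partial_{i,r-1}f_1 .
\]
By (R4), (R2) and (R3), $\bar R(t(1))$ is, up to sign, a product over the sites $j$ with $d_j\ge1$. The factor for $j$ is the resultant of the forms $(\partial_{i,r}f_1)_{r\le d_i-1}$ restricted to $p_{j,0}=0$.

To identify this factor, use coordinates $\tilde p_{j,r}=p_{j,r+1}$ on the hyperplane. Let $\tilde f$ be the form of $t(1)$ in format $d-1_{\{j\}}$. For $i\ne j$, the form $\partial_{i,r}f_1$ restricts to $\partial_{i,r+1}\tilde f$. The form $\partial_{j,r}f_1$ equals $\partial\tilde f/\partial\tilde p_{j,r}$. So the factor is $Q_j(t(1))$ in format $d-1_{\{j\}}$. By Lemma \ref{lem:res}, its modulus is $\prod_{I\ni j}h_{d-1_I}(|I|)$. Multiplying over $j$ gives
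\begin{equation}\label{eq:rec2}
\prod_Ih_{d-1_I}(1)=\prod_{I\ne\emptyset}h_{d-1_I}(|I|)^{|I|}.
\end{equation}
This also holds for $d=0$, since $\Gamma(1)=1$.

\subsection{Solution of the recursions}

Write $\mathcal A(y)=1/(V(1)V(y))$. With $e_0=1$, the definition of $V$ gives
\begin{equation}\label{eq:Vid}
(y-1)V(y)=\sum_{m\ge0}(y-y^m)\,e_m .
\end{equation}
Multiply by $\mathcal A(y)$, use \eqref{eq:macmahon}, and take the coefficient of $z^d$:
\[
\sum_I(y-y^{|I|})\sum_ra_r(d-1_I)\,y^r=(y-1)\,\delta(d).
\]
Replacing each $y^r$ by $\log\Gamma(\alpha+r)$ shows that the functions $\prod_r\Gamma(\alpha+r)^{a_r(d)}$ satisfy \eqref{eq:rec1}.

We claim that $\gamma_d=h_d(\alpha)/\prod_r\Gamma(\alpha+r)^{a_r(d)}$ is a positive constant. For $d=0$ it equals $1$. Assume the claim for all smaller formats. Then \eqref{eq:rec1} shows that $\gamma_d$ has period $1$ in $\alpha$. On the other hand, $\HDet t(\alpha)$ is $\Gamma(\alpha)^N$ times a polynomial in $\alpha$, and $\sum_ra_r(d)=N$ by \eqref{eq:ab}. So $\gamma_d^2$ is a rational function, and being periodic it is constant. It is nonzero by \eqref{eq:rec2}. This proves the claim.

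To find the constants, put $C=\sum_d(\log\gamma_d)z^d$, and let $\Lambda$ be the linear map $y^r\mapsto\log r!$. For integers $m\ge1$ we have $\sum_d\log h_d(m)\,z^d=C+\Lambda[y^{m-1}\mathcal A]$. So \eqref{eq:rec2} reads
\[
\sum_{m\ge0}e_m\big(C+\Lambda[\mathcal A]\big)=\sum_{m\ge1}m\,e_m\big(C+\Lambda[y^{m-1}\mathcal A]\big).
\]
We have $\sum_m(1-m)e_m=V(1)$. Differentiating \eqref{eq:Vid} gives $\sum_m(1-my^{m-1})e_m=V(y)+(y-1)V'(y)$. Since $\Lambda[1]=0$, we obtain
\[
C=\Lambda\left[(y-1)\,\frac{\partial}{\partial y}\,\frac{-\log V(y)}{V(1)^2}\right].
\]
Finally, $\Lambda[(y-1)\,r\,y^{r-1}]=r\log r$. Hence $\log\gamma_d=\sum_rr\,b_r(d)\log r=\log c(d)$, which proves \eqref{eq:gamma}.

\subsection{The Gaussian limit}

Let $\theta=\sum_iz_i\,\partial/\partial z_i$. Then $V'(1)=-\sum_m\binom m2e_m=\frac12\theta V(1)$, so $\mathcal A'(1)=\frac14\theta\big(V(1)^{-2}\big)$. In terms of coefficients,
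\begin{equation}\label{eq:sumrule}
\sum_rr\,a_r(d)=ND/4 .
\end{equation}
Let $X$ be a Gamma variable, with moments $\mathbb E X^r=\Gamma(\alpha+r)/\Gamma(\alpha)$, and put $Y=(X-\alpha)/\sqrt\alpha$. The tensor $\mathbb E\,Y^{|k|}$ is obtained from $\mathbb EX^{|k|}$ by local triangular matrices with diagonal entries $\alpha^{-r/2}$. By \eqref{eq:cov} and \eqref{eq:gamma},
\[
\big|\HDet\big(\mathbb E\,Y^{|k|}\big)\big|=c(d)\,\alpha^{-ND/4}\prod_r\left(\frac{\Gamma(\alpha+r)}{\Gamma(\alpha)}\right)^{a_r(d)} .
\]
As $\alpha\to\infty$, the moments of $Y$ tend to $\mu_r$. The right side tends to $c(d)$ by \eqref{eq:sumrule}. This proves \eqref{eq:gauss}.\hfill$\square$

\section{The Ising ring with five spins}\label{app:five}

\subsection{Form of the ground state}

By the Perron-Frobenius theorem in the $\sigma^x$ basis, the ground state is unique and even under $\prod_i\sigma_i^z$. By the same theorem in the even sector of the $\sigma^z$ basis, all its even amplitudes are positive. It is invariant under rotations of the ring. Normalize the amplitude of $I=\emptyset$ to $1$. Let $u$, $v$ and $w$ be the amplitudes of adjacent pairs, of non-adjacent pairs, and of sets of four sites. The state is Gaussian, so $w$ is the Pfaffian
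\begin{equation}\label{eq:pf}
w=u^2+uv-v^2 .
\end{equation}
The eigenvalue equations at $I=\emptyset$, $\{1,2\}$ and $\{1,3\}$ are
\[
-E=5\lambda+5u,\qquad-Eu=\lambda u+1+2v+2w,\qquad-Ev=\lambda v+2u+2v+w .
\]
If $u=v$, then $w=u^2$, and the last two equations give $u=1$. The first two then give $\lambda=0$. Hence $u\ne v$.

Choose $q\in\mathbb C$ with $q+q^{-1}=1+u/v$. Then $q\ne0,\pm1$. Moreover,
\[
1+q^3=(1+q)\,q\,\frac uv\ne0,\qquad1+q^5=(1+q)\,q^2\,\frac{w}{v^2}\ne0 .
\]
Consider the matrix product form
\begin{equation}\label{eq:mps}
f=\tr(P_1WP_2W\cdots P_5W),\qquad P_i=p_{i,0}\,1+p_{i,1}\,\sigma^x,\qquad W=\begin{pmatrix}1&0\\0&q\end{pmatrix}.
\end{equation}
Its odd amplitudes vanish. Its even amplitudes, in the order used above, are $1+q^5$, $q+q^4$, $q^2+q^3$ and $q^2+q^3$, and all are nonzero. After division by the first they satisfy \eqref{eq:pf}. The ratio of the third to the second is $q/(1-q+q^2)=v/u$. So \eqref{eq:mps} differs from the ground state only by normalization and a rescaling $t_k\mapsto\tau^{|k|}t_k$ with $\tau\ne0$. It remains to show that \eqref{eq:mps} has no singular point.

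\subsection{Absence of singular points}

Suppose that $p$ is singular. With indices modulo $5$, put
\[
Y_i=WP_{i+1}W\cdots P_{i+4}W,\qquad Z_i=P_iY_i .
\]
The conditions at site $i$ are $\tr Y_i=\tr\sigma^xY_i=0$. Thus $Y_i$ lies in the span of $\sigma^y$ and $\sigma^z$, and it anticommutes with $\sigma^x$. Both $Z_i$ and $Y_iP_i=WZ_{i+1}W^{-1}$ lie in the same span. Conjugation by $W$ fixes $\sigma^z$. It gives $\sigma^y$ a nonzero $\sigma^x$ component, because $q^2\ne1$. Hence $Z_i=\tau_i\sigma^z$ for some numbers $\tau_i$, and
\[
(p_{i,0}+p_{i,1}\sigma^x)Y_i=\tau_i\sigma^z,\qquad(p_{i,0}-p_{i,1}\sigma^x)Y_i=\tau_{i+1}\sigma^z .
\]
Adding and subtracting, we get
\begin{equation}\label{eq:tau}
2p_{i,0}Y_i=(\tau_i+\tau_{i+1})\sigma^z,\qquad2p_{i,1}\sigma^xY_i=(\tau_i-\tau_{i+1})\sigma^z .
\end{equation}
All the $Z_i$ have the same determinant, so $\tau_{i+1}=\pm\tau_i$. There are two cases.

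Suppose first that the $\tau_i$ are nonzero. By \eqref{eq:tau}, $p_{i,1}=0$ where $\tau_{i+1}=\tau_i$, and $p_{i,0}=0$ where $\tau_{i+1}=-\tau_i$. The number of sign changes around the ring is even. So $f(p)$ is a nonzero multiple of an even amplitude. This contradicts $f(p)=\tr Z_1=0$.

Suppose now that all $\tau_i=0$. Then \eqref{eq:tau} gives $Y_i=0$ for every $i$. Each $P_j$ is either invertible or a multiple of a rank-one matrix $1\pm\sigma^x$. A product of such factors and $W$'s vanishes only if it vanishes on an arc that runs from one rank-one factor to the next. Call this a null arc. A null arc has at least three sites, because the matrix elements of $W$ between eigenvectors of $\sigma^x$ are $(1\pm q)/2\ne0$. Distinct null arcs share no bond, so the pentagon has at most two of them. If it has two, they share a site, since $3+3>5$. Hence some site $i$ lies on every null arc. The product $Y_i$ omits that site, so $Y_i\ne0$. This contradiction proves Theorem \ref{thm:five}.\hfill$\square$

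\section{Eigenstates of generic chains}\label{app:generic}

By Theorem \ref{thm:xxz}, there are $\Delta_0$ and $g_0$ for which the nondegenerate ground state $\Psi_0$ has $\HDet\Psi_0\ne0$. For a Hamiltonian $H$ define
\[
\chi(E)=\det(E-H),\qquad G(E)=\HDet\big(\adj(E-H)\,\Psi_0\big),\qquad\rho(H)=\prod_{E}G(E),
\]
where $\adj$ is the adjugate and the product runs over the roots of $\chi$, with multiplicity. Then $\rho$ is a polynomial in the entries of $H$.

Suppose that $\rho(H)\ne0$. Then $\adj(E-H)\ne0$ for each eigenvalue $E$, so each eigenvalue is simple. Also, $\adj(E-H)\Psi_0$ is the corresponding eigenvector, and its hyperdeterminant is nonzero. A nonzero polynomial is nonzero at almost all real points. Both parts of Theorem \ref{thm:generic} therefore follow once we show that $\rho$ does not vanish identically on the family $H=H(\Delta_0,0)+\sum_iM_i$. For part (ii), take nearest-neighbour $J_{ij}$.

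On this family, $\chi$ is an irreducible polynomial in $E$ and the entries of the $M_i$. To see this, it suffices to prove irreducibility of its homogeneous part of top degree, $\chi_0=\det(E-\sum_iM_i)$. The roots of $\chi_0$ are the sums of one eigenvalue of each $M_i$. Its complex zero set is thus the image of the product of the hypersurfaces $\det(E_i-M_i)=0$ under $E=\sum_iE_i$. Each of these hypersurfaces is irreducible, because the determinant of a generic symmetric matrix is irreducible. So the zero set of $\chi_0$ is irreducible. For generic $M_i$ the roots are distinct, so the monic polynomial $\chi_0$ has no repeated factor. Hence it is irreducible.

If $\rho$ vanished identically on the family, $\chi$ and $G$ would have a common factor, and $\chi$ would divide $G$. Now take $M_i=-g_0S^x_i$, and let $E$ be the ground state energy. There $\chi=0$, while $\adj(E-H)\Psi_0$ is a nonzero multiple of $\Psi_0$, so $G\ne0$. This contradiction proves Theorem \ref{thm:generic}.\hfill$\square$

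\end{document}
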